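\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title[Extremal sets for the curvature inequality]{Extremal sets for the curvature inequality in the Cowen-Douglas class of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded planar domain with $n+1$ analytic boundary curves. The curvature of an operator in the Cowen-Douglas class $B_m(\Omega^*)$ having $\overline{\Omega^*}$ as a spectral set is at most $-4\pi^2S(w,w)^2$, where $S$ is the Szeg\H{o} kernel of $\Omega$. We determine all the sets on which equality can hold. If the equality set has an accumulation point in $\Omega$, then $n\le 1$ and the operator is the adjoint of a uniquely determined bundle shift. Every set without an accumulation point in $\Omega$ is the equality set of uncountably many inequivalent operators. In particular, on a multiply connected domain no operator is extremal everywhere, which answers a question of Misra and Reza. We also give a necessary and sufficient condition for an operator that is extremal at one point to be the adjoint of a bundle shift. It holds for the adjoint of every subnormal operator in the class.
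\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\mathbb C$ is a bounded domain whose boundary consists of $n+1$ disjoint analytic Jordan curves $\partial\Omega_1,\dots,\partial\Omega_{n+1}$, the last being the outer one. We write $\omega_j$ for the harmonic measure of $\partial\Omega_j$, and put $\omega=(\omega_1,\dots,\omega_n)$ and $\Omega^*=\{\bar z:z\in\Omega\}$.

An operator $T$ on a Hilbert space $\cH$ belongs to the class $B_m(\Omega^*)$ of Cowen and Douglas \cite{CD} if $T-\bar w$ is onto and has an $m$-dimensional kernel for each $w\in\Omega$, and these kernels span $\cH$. The kernels form a holomorphic Hermitian bundle, whose curvature $\mathcal K_T(\bar w)$ is a self-adjoint operator on $\ker(T-\bar w)$. We shall work with $M=T^*$. When $m=1$, we may take $M$ to be multiplication by $z$ on a space of holomorphic functions on $\Omega$ whose reproducing kernel $K$ is positive on the diagonal. Then $\mathcal K_T(\bar w)=-\partial\bar\partial\log K(w,w)$.

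Let $A$ be the uniform closure on $\overline\Omega$ of the rational functions with poles off $\overline\Omega$. Let $\cC_m$ be the class of operators $M$ such that $M^*\in B_m(\Omega^*)$ and $\overline\Omega$ is a spectral set for $M$. The second condition means that $\sigma(M)\subseteq\overline\Omega$ and $\|f(M)\|\le\|f\|_\infty$ for $f\in A$. Every $M\in\cC_m$ satisfies the curvature inequality
\begin{equation}\label{CI}
\mathcal K_{M^*}(\bar w)\le -c(w)^2I,\qquad c(w):=2\pi S(w,w),\quad w\in\Omega,
\end{equation}
where $S$ is the Szeg\H{o} kernel of $\Omega$. This is due to Misra \cite{M1} for $m=1$; see \cite{U,MR} for general $m$. We say that $M$ is \emph{extremal} at $w$ if equality holds in \eqref{CI}, and we denote the set of such points by $Z(M)$.

Misra \cite{M1} showed that for each $\zeta\in\Omega$ there is an operator extremal at $\zeta$, namely the operator $U_\zeta$ of multiplication by $z$ on $H^2(\mu_\zeta)$, where
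\[
d\mu_\zeta=\frac{|S(z,\zeta)|^2}{S(\zeta,\zeta)}\,ds\quad\text{on }\partial\Omega .
\]
This is a bundle shift of rank one in the sense of Abrahamse and Douglas \cite{AD}. On the disc it is the unilateral shift, which is extremal at every point. Two questions arise.

\begin{qn}[R. G. Douglas, for the disc]\label{Q1}
When does extremality at $\zeta$ force $M\in\cC_1$ to be unitarily equivalent to $U_\zeta$?
\end{qn}

\begin{qn}\label{Q2}
If $n\ge1$, is there an $M\in\cC_1$ with $Z(M)=\Omega$?
\end{qn}

Some hypothesis is needed in Question \ref{Q1}, even on the disc \cite{M2}. The main theorem of Reza \cite{R} gives uniqueness among the bundle shifts of rank one. Misra and Reza \cite{MR} extended it to a class of rank one operators containing the shifts on weighted Hardy and Bergman spaces. On the disc they also obtained uniqueness among hyponormal weighted shifts, and among $2$-hypercontractions for which a M\"obius transform has the wandering subspace property. Question \ref{Q2} is stated as open in \cite{R}, \cite{MR} and \cite{M3}. A theorem of Suita \cite{S} shows that the shift on the Hardy space $H^2(\Omega)$ is not an example.

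Our first theorem answers Question \ref{Q1} in every rank. Here $F_\zeta$ is the Ahlfors map of $\Omega$ at $\zeta$, and $U_\zeta^{(m)}$ is the direct sum of $m$ copies of $U_\zeta$. A contraction $V$ is a $2$-hypercontraction if $I-2V^*V+V^{*2}V^2\ge0$.

\begin{thm}[Uniqueness at a point]\label{A}
Let $M\in\cC_m$ be extremal at $\zeta$. The following are equivalent.
\begin{enumerate}
\item $M$ is unitarily equivalent to $U_\zeta^{(m)}$.
\item $M$ is subnormal.
\item $F_\zeta(M)$ is hyponormal or is a $2$-hypercontraction.
\item $\|F_\zeta(M)^je\|=\|e\|$ for all $e\in\ker(M-\zeta)^*$ and all $j\ge1$.
\end{enumerate}
\end{thm}

No cyclicity is assumed, and nothing is assumed about the normal spectrum. Both properties in (3) are M\"obius invariant. So on the disc Douglas's question has an affirmative answer for all hyponormal contractions and all $2$-hypercontractions in $\cC_1$, without the wandering subspace property.

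The main theorem has no hypothesis on $M$ beyond the one under which \eqref{CI} is stated. Call $E\subset\Omega$ \emph{discrete} if it has no accumulation point in $\Omega$.

\begin{thm}[Extremal sets]\label{B}
Let $m\ge 1$.
\begin{enumerate}
\item If $M\in\cC_m$ and $Z(M)$ is not discrete, then $n\le1$ and $M$ is unitarily equivalent to $U_\zeta^{(m)}$ for every $\zeta\in Z(M)$. In this case $Z(M)=\Omega$ if $n=0$, and $Z(M)$ is a level curve of $\omega_1$ if $n=1$.
\item Every discrete set $E\subset\Omega$ equals $Z(M)$ for uncountably many pairwise inequivalent $M\in\cC_m$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
If $n\ge1$, no operator in $\cC_m$ is extremal on a nonempty open set. In particular, the answer to Question \ref{Q2} is negative. If $n\ge2$, the extremal sets are exactly the discrete sets.
\end{cor}

A spectral set with two or more holes need not give a normal boundary dilation \cite{AHR,DM}, and we use no dilation. Instead we show that an arc of extremal points produces an automorphism of the Schottky double of $\Omega$. A count of residues then bounds the genus of the double by one.

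\section{Preliminaries on the Szeg\H{o} kernel and bundle shifts}

Let $L$ be the Garabedian kernel of $\Omega$, and write $S_\zeta=S(\cdot,\zeta)$ and $L_\zeta=L(\cdot,\zeta)$. We use the following facts from \cite{B}. The functions $S_\zeta$ and $(z-\zeta)L_\zeta$ are holomorphic near $\overline\Omega$. The first has $n$ zeros in $\Omega$ and none on $\partial\Omega$, and the second has no zeros in $\overline\Omega$. Near $\zeta$ we have $L_\zeta(z)=\frac1{2\pi(z-\zeta)}+O(z-\zeta)$, and on $\partial\Omega$
\begin{equation}\label{SL}
\overline{S_\zeta}\,ds=-iL_\zeta\,dz,\qquad S_\zeta\,dz=i\overline{L_\zeta}\,ds .
\end{equation}
The Ahlfors map $F_\zeta=S_\zeta/L_\zeta$ is unimodular on $\partial\Omega$, with $F_\zeta(\zeta)=0$ and $F_\zeta'(\zeta)=c(\zeta)$. Hence, for $f\in A$,
\begin{equation}\label{mom}
\int f\overline{F_\zeta}\,d\mu_\zeta=\frac1{iS(\zeta,\zeta)}\int_{\partial\Omega}fL_\zeta^2\,dz=\frac{f'(\zeta)}{c(\zeta)},
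\qquad \int f\,d\mu_\zeta=f(\zeta).
\end{equation}

Let $X$ be the Schottky double of $\Omega$. It is a compact Riemann surface of genus $n$ with an antiholomorphic involution $\tau$ that fixes $\partial\Omega$ pointwise, and $X\setminus\partial\Omega=\Omega\cup\tau\Omega$. Call $\phi\in A$ \emph{inner} if $|\phi|=1$ on $\partial\Omega$. An inner function extends meromorphically to $X$ by $\phi(\tau z)=1/\overline{\phi(z)}$.

\begin{lem}\label{dense}
Let $F=F_\zeta$.
\begin{enumerate}
\item The space $\bar FA+\bar A$ is dense in $C(\partial\Omega)$.
\item The space $\bigcup_{j\ge 0}\bar F^jA$ is dense in $C(\partial\Omega)$.
\item The inner functions span a dense subspace of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By the F.\ and M.\ Riesz theorem, a measure on $\partial\Omega$ that annihilates $A$ has the form $h\,dz$ with $h\in H^1(\Omega)$; see \cite{Fi}.

(1) Suppose $\nu$ annihilates $\bar FA$. Then $\nu=Fh\,dz=qS_\zeta\,dz$, where $q=h/L_\zeta\in H^1(\Omega)$. By \eqref{SL}, $\nu=iq\overline{L_\zeta}\,ds$. If $\nu$ also annihilates $\bar A$, we integrate the conjugate of $S_w/L_\zeta\in A$ and obtain $0=\int q\overline{S_w}\,ds=q(w)$ for all $w\in\Omega$. So $\nu=0$.

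(2) An annihilating measure has the form $h\,dz$ with $h$ divisible by every power of $F$. So $h=0$.

(3) This is classical, and we use Bernard's averaging trick (see \cite{BGM}). By Runge's theorem on $X$, the meromorphic functions with no pole other than $\tau\zeta$ are dense in $A$. Let $f$ be such a function, with $\|f\|_\infty<1$. For large $j$, the function $h=F^j\,\overline{f\circ\tau}$ lies in $A$, and $h=F^j\bar f$ on $\partial\Omega$. The functions $(f+\lambda F^j)/(1+\lambda h)$, $|\lambda|=1$, are inner, and their average over $\lambda$ is $f$.
\end{proof}

For a positive continuous function $\lambda$ on $\partial\Omega$, multiplication by $z$ on $H^2(\lambda\,ds)$ is a bundle shift of rank one and belongs to $\cC_1$. Extend $\frac12\log\lambda$ harmonically to $\Omega$. The periods of the conjugate function around $\partial\Omega_1,\dots,\partial\Omega_n$, taken modulo $2\pi$, are complete unitary invariants of this operator (\cite{AD}, in the form given in \cite[Lemma 2.7]{R}).

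For $\mu_\zeta$ the harmonic extension is, up to a constant, $\log|L_\zeta|-g(\cdot,\zeta)$, where $g$ is the Green's function. The periods are therefore $-2\pi\omega_j(\zeta)$ modulo $2\pi$. Since $0<\omega_j<1$, we find, as in \cite{R}, that
\begin{equation}\label{char}
U_\zeta\cong U_\eta\quad\text{if and only if}\quad\omega(\zeta)=\omega(\eta).
\end{equation}
For $n=0$ the condition on the right is vacuous.

\section{Extremal operators at a fixed point}

In this section $M\in\cC_m$ and $\zeta\in\Omega$ are fixed. We write $F=F_\zeta$, $c=c(\zeta)$ and $V=F(M)$.

\subsection{Extremal vectors}
For $e\in\ker(M-\zeta)^*$, let $\hat e$ be the unique solution of $(M-\zeta)^*\hat e=e$ that is orthogonal to $\ker(M-\zeta)^*$. It is the normal component of the derivative of any holomorphic section of the kernel bundle through $e$. Thus
\[
-\langle\mathcal K_{M^*}(\bar\zeta)e,e\rangle=\|\hat e\|^2;
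\]
see \cite{CD} or \cite[Section 2]{MR}. For $f\in A$,
\begin{equation}\label{jet}
f(M)^*e=\overline{f(\zeta)}\,e,\qquad f(M)^*\hat e=\overline{f(\zeta)}\,\hat e+\overline{f'(\zeta)}\,e .
\end{equation}
In particular $V^*\hat e=ce$, so $\|\hat e\|\ge c\|e\|$. This is \eqref{CI}. Call $e$ an \emph{extremal vector} if $\|\hat e\|=c\|e\|$. Then $\zeta\in Z(M)$ exactly when every vector of $\ker(M-\zeta)^*$ is extremal.

\begin{lem}\label{vec}
The vector $e$ is extremal if and only if $\hat e=cVe$. In that case $\|Ve\|=\|e\|$.
\end{lem}

\begin{proof}
We have $\langle\hat e,cVe\rangle=c^2\|e\|^2$ and $\|cVe\|\le c\|e\|$. If $e$ is extremal, then equality holds in the Cauchy--Schwarz inequality, so $\hat e=cVe$ and $\|Ve\|=\|e\|$. Conversely, $\hat e=cVe$ gives $\|\hat e\|\le c\|e\|$.
\end{proof}

For $M=U_\zeta$, the identities \eqref{mom} show that $1$ spans $\ker(M-\zeta)^*$ and that $\hat 1=cF$. This recovers the fact that $\zeta\in Z(U_\zeta)$.

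\subsection{Uniqueness of the extremal operator}

\begin{prop}\label{summand}
Let $e$ be an extremal unit vector such that $\|V^je\|=1$ for all $j$. Then the closure $[e]$ of $\{f(M)e:f\in A\}$ reduces $M$, and $M|_{[e]}\cong U_\zeta$.
\end{prop}

\begin{proof}
Since $V$ is a contraction, the hypothesis gives $V^*V^{j+1}e=V^je$ for all $j\ge0$. Hence, for $v\in\cH$, the rule $f\bar F^j\mapsto\langle f(M)v,V^je\rangle$ is a well-defined linear functional on $\bigcup_j\bar F^jA$. Its norm is at most $\|v\|$. By Lemma \ref{dense}(2), there is a unique measure $\nu_v$ on $\partial\Omega$ with
\[
\int f\bar F^j\,d\nu_v=\langle f(M)v,V^je\rangle,\qquad f\in A,\ j\ge0 .
\]
The map $v\mapsto\nu_v$ is linear, $\|\nu_v\|\le\|v\|$, and $\nu_{f(M)v}=f\nu_v$. By Lemma \ref{vec} and \eqref{jet},
\begin{equation}\label{first}
\int f\bar F\,d\nu_v=f(\zeta)\langle v,Ve\rangle+\frac{f'(\zeta)}{c}\langle v,e\rangle .
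\end{equation}

The measure $\nu_e$ has mass one and norm at most one, so it is positive. Since $\langle e,Ve\rangle=0$, equations \eqref{mom} and \eqref{first} show that the real measure $\nu_e-\mu_\zeta$ annihilates $\bar FA$. As $A\subseteq\bar FA$, it annihilates $A$ and hence $\bar A$. Lemma \ref{dense}(1) gives $\nu_e=\mu_\zeta$.

Let $\phi$ be inner. The functional $v\mapsto\int\bar\phi\,d\nu_v$ has norm at most one. It takes the value $\int|\phi|^2d\mu_\zeta=1$ at the vector $\phi(M)e$, whose norm is at most one. It is therefore represented by this vector. By Lemma \ref{dense}(3),
\begin{equation}\label{rep}
\langle v,f(M)e\rangle=\int\bar f\,d\nu_v,\qquad v\in\cH,\ f\in A .
\end{equation}
Taking $v=f(M)e$ gives $\|f(M)e\|^2=\int|f|^2d\mu_\zeta$. Thus $M|_{[e]}\cong U_\zeta$.

Finally, let $v\perp[e]$. Then $\nu_v$ annihilates $\bar FA$ by \eqref{first} and $\bar A$ by \eqref{rep}, so $\nu_v=0$. Consequently $\nu_{Mv}=z\nu_v=0$, and $Mv\perp[e]$ by \eqref{rep}.
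\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (1) implies (2). If $M$ is subnormal, its minimal normal extension has spectrum in $\overline\Omega$. So $V$ is a subnormal contraction and has both properties in (3).

Assume (3). Then either $\|Vv\|^2\le\|V^2v\|\,\|v\|$ for all $v$, or $2\|Vv\|^2\le\|V^2v\|^2+\|v\|^2$ for all $v$. In both cases $\|Vv\|=\|v\|$ implies $\|V^2v\|=\|Vv\|$. Now (4) follows from Lemma \ref{vec} by induction.

Assume (4), and let $e_1,\dots,e_m$ be an orthonormal basis of $\ker(M-\zeta)^*$. By \eqref{jet}, $e_k\perp[e_i]$ for $k\ne i$. By Proposition \ref{summand}, the spaces $[e_i]$ are mutually orthogonal reducing subspaces, each carrying a copy of $U_\zeta$. For every $w\in\Omega$ their sum contains an $m$-dimensional subspace of $\ker(M-w)^*$, hence the whole kernel. These kernels span $\cH$, which proves (1).
\end{proof}

Theorem \ref{A} and \eqref{char} give
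\begin{equation}\label{ZU}
Z(U_\zeta)=\{\eta\in\Omega:\omega(\eta)=\omega(\zeta)\}.
\end{equation}

\section{Extremal operators along an arc}

Let $\Gamma\subset\Omega$ be a regular analytic arc, parametrized by $\gamma(t)$, $-1<t<1$, and put $\zeta_0=\gamma(0)$.

\subsection{The kernel of an operator extremal on an arc}
Define invertible elements of $A$ by
\[
u_t=\exp\int_0^t\overline{\gamma'(r)}\,c(\gamma(r))\,F_{\gamma(r)}\,dr .
\]

\begin{lem}\label{arc}
Let $M\in\cC_m$ and $\Gamma\subseteq Z(M)$. Then $M$ is a direct sum of $m$ operators in $\cC_1$, each extremal on $\Gamma$. If $m=1$, the kernel of $M$ can be chosen so that
\begin{equation}\label{Kt}
K(z,\gamma(t))=u_t(z)/u_t(\zeta_0),\qquad z\in\Omega .
\end{equation}
Consequently, up to unitary equivalence, at most one operator in $\cC_m$ is extremal on $\Gamma$.
\end{lem}

\begin{proof}
For $e\in\ker(M-\zeta_0)^*$, let $e(t)\in\ker(M-\gamma(t))^*$ be its parallel transport, so that $\dot e(t)\perp\ker(M-\gamma(t))^*$. Differentiating the eigenvalue equation gives $(M-\gamma)^*\dot e=\overline{\gamma'}\,e$. By Lemma \ref{vec}, $\dot e=\overline{\gamma'}\,c(\gamma)F_\gamma(M)e$, and hence $e(t)=u_t(M)e$.

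For an orthonormal basis $e_1,\dots,e_m$ of $\ker(M-\zeta_0)^*$, it follows from \eqref{jet} that
\[
\langle e_i(t),e_k(t')\rangle=u_t(\gamma(t'))\,\overline{u_{t'}(\zeta_0)}\,\delta_{ik}.
\]
So the $M^*$-invariant spaces $\cH_i=\bigvee_te_i(t)$ are mutually orthogonal. By the identity theorem they span $\cH$, so they reduce $M$. On $\cH_i$ the operator $(M-w)^*$ is onto for all $w\in\Omega$. Its kernel has dimension one for $w\in\Gamma$, hence for all $w\in\Omega$ by constancy of the Fredholm index. This proves the first assertion.

If $m=1$, then $K(\cdot,\gamma(t))$ is a nonzero multiple of $u_tK(\cdot,\zeta_0)$. If $K(z_0,\zeta_0)=0$, then $K(z_0,\cdot)$ vanishes on $\Gamma$ and hence on $\Omega$, contradicting $K(z_0,z_0)>0$. We may therefore replace $K$ by $K(z,w)K(\zeta_0,\zeta_0)/(K(z,\zeta_0)K(\zeta_0,w))$, which satisfies \eqref{Kt}. By the identity theorem, \eqref{Kt} determines $K$.
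\end{proof}

Differentiating \eqref{Kt} in $t$, we obtain
\begin{equation}\label{log}
\bar\partial_w\log K(z,w)=c(w)\big(F_w(z)-F_w(\zeta_0)\big),\qquad z\in\Omega,\ w\in\Gamma .
\end{equation}

\begin{rem}
This already settles Question \ref{Q2}. If $Z(M)=\Omega$, polarization gives $\partial_z\bar\partial_w\log K=4\pi^2S(z,w)^2$. Then \eqref{log} gives $4\pi^2S_w^2=c(w)F_w'$. At a zero of $S_w$ of order $d\ge1$, the left side vanishes to order $2d$ and the right side to order $d-1$. Hence $S_w$ has no zeros, and $n=0$.
\end{rem}

The main step in the proof of Theorem \ref{B} is the following proposition. Its proof occupies the next four subsections.

\begin{prop}\label{main}
Let $n\ge1$, $M\in\cC_1$ and $\Gamma\subseteq Z(M)$. Then $n=1$, and $\omega_1$ is constant on $\Gamma$.
\end{prop}

\subsection{The Szeg\H{o} kernel on the double}
The identities \eqref{SL} glue $L$ and $S$ into a single half-order differential on $X$ \cite{HS}, \cite[Chapter VI]{Fay}. Precisely, there are a square root $\Lambda$ of the canonical bundle of $X$ and an antisymmetric meromorphic section $\cS(x,y)$ of $\Lambda\boxtimes\Lambda$ on $X\times X$ with the following properties.
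\begin{itemize}
\item Its only pole is the diagonal, where $\cS=\dfrac{\sqrt{dx}\sqrt{dy}}{x-y}\,(1+O(x-y))$.
\item For $z,w\in\Omega$, the values $\cS(z,w)$ and $\cS(z,\tau w)$ are nonzero constant multiples of $L(z,w)$ and $S(z,w)$ in the natural trivializations.
\item Its zero set is invariant under $(x,y)\mapsto(\tau x,\tau y)$.
\end{itemize}
Let $D_p$ be the zero divisor of $\cS(\cdot,p)$. It has degree $n$, and $x\in D_p$ if and only if $p\in D_x$. Since $L_p$ has no zeros in $\overline\Omega$,
\begin{equation}\label{sides}
D_p\subset\tau\Omega\ \ (p\in\Omega),\qquad D_p\subset\Omega\ \ (p\in\tau\Omega),\qquad D_p\subset\partial\Omega\ \ (p\in\partial\Omega).
\end{equation}

Put
\[
R(x,p,y)=\frac{\cS(x,y)\,\cS(y,p)}{\cS(x,p)} .
\]
This is a meromorphic function of $x$ and $p$, and a meromorphic $1$-form in $y$. Use $\bar\zeta$ as the coordinate of the point $\tau\zeta\in\tau\Omega$. Then
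\begin{equation}\label{RF}
R(x,\zeta,\tau\zeta)=c(\zeta)F_\zeta(x)\,d\bar\zeta,\qquad\zeta\in\Omega .
\end{equation}
Indeed, as functions of $x$ both sides are multiples of $S_\zeta/L_\zeta$, and both have principal part $dy/(x-y)$ at $x=y=\tau\zeta$.

Let $W\subset X\times X$ be the Zariski open set of pairs $(p,y)$ with $p\ne y$, $y\notin D_p$ and $D_p\cap D_y=\emptyset$. For $(p,y)\in W$, the polar divisor of $R(\cdot,p,y)$ is $y+D_p$. By \eqref{sides} and $S(\zeta,\zeta)>0$, the set $W$ contains
\[
\tilde\Gamma=\{(\zeta,\tau\zeta):\zeta\in\Gamma\}.
\]
The antiholomorphic involution $\jmath(x,y)=(\tau y,\tau x)$ fixes $\tilde\Gamma$ pointwise.

\subsection{An automorphism of the double}

\begin{lem}\label{auto}
There is a holomorphic automorphism $\rho$ of $X$ such that $\rho(\tau\zeta)=\zeta$ for all $\zeta\in\Gamma$.
\end{lem}

\begin{proof}
The function $\partial_z\bar\partial_w\log K(z,w)$ is Hermitian symmetric. So \eqref{log} gives
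\[
c(\zeta)F_\zeta'(\eta)=c(\eta)\overline{F_\eta'(\zeta)},\qquad\zeta,\eta\in\Gamma .
\]
By \eqref{RF} and the reflection formula for $F_\eta$, this says that for each $\eta\in\Gamma$ the rational expression
\[
H_\eta(p,y)=\partial_xR(\eta,p,y)-c(\eta)\,d(1/F_\eta)(y)
\]
vanishes on $\tilde\Gamma$. It is regular along $\tilde\Gamma$. Let $C$ be the Zariski closure of $\tilde\Gamma$ in $X\times X$. Since $\tilde\Gamma$ is a connected analytic arc, $C$ is irreducible and infinite. Moreover $H_\eta$ vanishes at every point of $C$ where it is regular.

Suppose that $(p,y)$ and $(p',y)$ lie in $C\cap W$. Both are regular points of $H_\eta$ unless $\eta$ belongs to the finite set $\{y\}\cup D_p\cup D_{p'}\cup\tau D_y$. Hence the meromorphic functions $R(\cdot,p,y)$ and $R(\cdot,p',y)$ have the same derivative at infinitely many points, so they differ by a constant. Comparing poles gives $D_p=D_{p'}$. The meromorphic function $\cS(\cdot,p)/\cS(\cdot,p')$ then has divisor $p'-p$. Since $X$ has positive genus, $p=p'$.

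Thus $C$ is a curve, and its second projection is birational onto $X$. As $\jmath(C)=C$, the first projection is birational as well. Therefore $C=\{(\rho y,y):y\in X\}$ for an automorphism $\rho$.
\end{proof}

Note that $\rho$ is not the identity. The antiholomorphic map $\sigma=\rho\circ\tau$ fixes $\Gamma$ pointwise, so $\sigma^2$ is the identity.

Put $k(x,y)=K(x,\tau y)$. This is holomorphic on $\Omega\times\tau\Omega$ and satisfies $k\circ\jmath=\bar k$. Put also
\[
\Theta=d\log k,\qquad\beta(x,y)=R(x,\rho y,y),\qquad\beta_0(y)=\beta(\zeta_0,y).
\]
By \eqref{log}, \eqref{RF} and the identity theorem, the $dy$-part of $\Theta$ is $\beta-\beta_0$. By symmetry, its $dx$-part is $\overline{\jmath^*(\beta-\beta_0)}$. Hence \emph{$\Theta$ extends to a closed meromorphic $1$-form on $X\times X$}.

Near a generic point of the diagonal, $\beta-dy/(x-y)$ is regular. Applying $\jmath$ as well, we see that
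\begin{equation}\label{diag}
\Theta+d\log(x-y)\quad\text{is regular near a generic point of the diagonal.}
\end{equation}

\subsection{Positivity of the residues}

\begin{lem}\label{res}
Let $\Delta$ be an irreducible component of the divisor of zeros of $\cS(x,\rho y)$ in $X\times X$. Then $\Delta$ has multiplicity one, and $\Theta$ has a simple pole along $\Delta$ whose residue is a positive integer.
\end{lem}

\begin{proof}
Both projections of $\Delta$ have finite fibres, so both are onto. Take a point $(x,y)\in\Delta$ with $y=\tau\zeta_0$. Then $x\in D_{\zeta_0}$. Since $(\zeta_0,\tau\zeta_0)\in W$, we have $x\ne y$, and $\cS(x,y)\cS(y,\rho y)$ is finite and nonzero at this point. So $\Delta$ is not the diagonal, and $\beta$ has a pole along $\Delta$ of order equal to the multiplicity of $\Delta$. The form $\beta_0$ has no pole along $\Delta$.

It is now enough to find an open set meeting $\Delta$ on which $\Theta=d\log h$ with $h$ holomorphic. For then the pole of $\Theta$ along $\Delta$ is simple, and its residue is a positive integer on an open part of $\Delta$. The residue is constant along $\Delta$ because $\Theta$ is closed.

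\emph{Case 1: $\sigma(\Omega)\ne\Omega$.} Since $\sigma$ is an open map and an involution, there is $w\in\Omega$ with $\sigma w\in\tau\Omega$. Let $y=\tau w$. By \eqref{sides}, $D_{\rho y}\subset\Omega$. Thus $\Delta$ meets $\Omega\times\tau\Omega$, and we take $h=k$.

\emph{Case 2: $\sigma(\Omega)=\Omega$.} Now $\rho(\partial\Omega)=\partial\Omega$. By \eqref{sides}, $\Delta$ contains infinitely many points of $\partial\Omega\times\partial\Omega$. Inner functions separate the points of $\partial\Omega$, by Lemma \ref{dense}(3). So we may choose a nonconstant inner function $\phi$ such that
\[
q(x,y)=1-\phi(x)/\phi(y)
\]
does not vanish identically on $\Delta$. Put $G=qk$. Since $\|\phi(M)\|\le1$, we can define a holomorphic $\cH$-valued function on $\tau\Omega$ by
\[
\xi(y)=\big(I-\phi(M)\phi(M)^*\big)^{1/2}K(\cdot,\tau y).
\]
It satisfies
\begin{equation}\label{gram}
G(x,y)=\langle\xi(y),\xi(\tau x)\rangle,\qquad(x,y)\in\Omega\times\tau\Omega .
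\end{equation}

The function $q$ vanishes to first order along the diagonal. By \eqref{diag}, the closed form $d\log G=\Theta+d\log q$ is therefore regular at $(b,b)$ for all $b\in\partial\Omega$ outside a finite set $P$. For such $b$, integration of this form extends $G$ holomorphically to a neighbourhood of $(b,b)$.

Take a coordinate at $b$ in which $\tau$ is complex conjugation. By \eqref{gram} and Cauchy's estimates, there are $C_0,r>0$ such that
\[
\|\xi^{(j)}(y)\|^2=(\partial_x^j\partial_y^jG)(\bar y,y)\le C_0\,(j!)^2r^{-2j},\qquad j\ge0,
\]
for all $y\in\tau\Omega$ near $b$. The Taylor series of $\xi$ at each such $y$ has radius of convergence at least $r$. Hence $\xi$ extends holomorphically to a neighbourhood of $b$.

Finally, choose $(b,b')\in\Delta$ with $b,b'\in\partial\Omega\setminus P$ and $q(b,b')\ne0$. This excludes only finitely many points of $\Delta\cap(\partial\Omega\times\partial\Omega)$. Formula \eqref{gram} extends $G$ holomorphically to a neighbourhood of $(b,b')$, and we take $h=G/q$ there.
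\end{proof}

\subsection{Counting the residues}
The computation below is of the kind that proves the holomorphic Lefschetz formula.

\begin{proof}[Proof of Proposition \ref{main}]
Fix a generic $x\in X$ and consider the meromorphic $1$-form
\[
\beta(x,y)=\frac{\cS(x,y)}{\cS(x,\rho y)}\,\cS(y,\rho y)
\]
in the variable $y$. Its poles are of three kinds.
\begin{enumerate}
\item The point $y=x$, where the residue is $-1$.
\item The points of $\rho^{-1}(D_x)$. By Lemma \ref{res}, these are $n$ distinct points, and the residue at each is a positive integer.
\item The fixed points of $\rho$, say $N$ in number. In a coordinate centred at one of them, $\rho y=\epsilon y+O(y^2)$. Here $|\epsilon|=1$ and $\epsilon\ne1$, because $\rho$ is a nontrivial isometry of the flat or hyperbolic metric of $X$. The residue is $1/(1-\epsilon)$, which has real part $\frac12$.
\end{enumerate}
The residues sum to zero. Taking real parts, we get
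\[
0\ge-1+n+\tfrac12N .
\]
Since $n\ge1$, it follows that $n=1$ and $N=0$.

So $X$ is a torus and $\rho$, having no fixed point, is a translation. By reflection, $d\omega_1$ extends to a harmonic $1$-form $\Upsilon$ on $X$ with $\tau^*\Upsilon=-\Upsilon$. Translations preserve $\Upsilon$, so $\sigma^*\Upsilon=-\Upsilon$. But $\sigma$ is the identity on $\Gamma$. Thus $\Upsilon$ pulls back to zero on $\Gamma$, and $\omega_1$ is constant there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
By \eqref{CI}, $Z(M)$ is the zero set of the real analytic function $\operatorname{tr}\mathcal K_{M^*}(\bar w)+mc(w)^2$. A real analytic subset of $\Omega$ that is not discrete contains a regular analytic arc $\Gamma$. By Lemma \ref{arc} and Proposition \ref{main}, either $n=0$, or $n=1$ and $\omega_1$ is constant on $\Gamma$. In both cases \eqref{ZU} shows that $U_{\zeta_0}^{(m)}$ is extremal on $\Gamma$. Lemma \ref{arc} now gives $M\cong U_{\zeta_0}^{(m)}$. The remaining assertions follow from \eqref{char} and \eqref{ZU}.
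\end{proof}

\section{Operators with a prescribed extremal set}

We now prove Theorem \ref{B}(2). By taking direct sums of copies, it suffices to treat $m=1$. Let $E=\{\zeta_1,\zeta_2,\dots\}$ be discrete; it may be finite or empty.

Fix a point $a_i$ inside the curve $\partial\Omega_i$ for $1\le i\le n$. The weights $\prod_i|z-a_i|^{2\alpha_i}$, $\alpha\in[0,1)^n$, realize all possible periods modulo $2\pi$. They are also bounded above and away from zero on $\partial\Omega$, uniformly in $\alpha$. For each $j\ge1$ choose such a weight $\lambda_j$ so that the shift on $H^2(\lambda_j\,ds)$ is equivalent to $U_{\zeta_j}$, and let $K_j$ be the kernel of this space. For a parameter $t>0$, put
\[
K_0(z,w)=(t+z\bar w)S(z,w).
\]
The space with kernel $K_0$ is $H^2(\Omega)$ with an equivalent norm.

Let $\psi$ be holomorphic on $\Omega$, with double zeros at the points of $E$ and no other zeros. Put $\varphi_0=\psi$ and $\varphi_j=2^{-j}\psi/(z-\zeta_j)^2$ for $j\ge1$, and define
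\[
K^t(z,w)=\sum_{j\ge0}\varphi_j(z)\overline{\varphi_j(w)}\,K_j(z,w).
\]
The series converges locally uniformly, and $K^t(w,w)>0$ on $\Omega$. The associated space $\cH$ consists of the sums
\[
h=\sum_{j\ge0}\varphi_jf_j,\qquad f_j\in H^2(\Omega),\quad\sum_j\|f_j\|^2<\infty .
\]
If $f\in A$ and $\|f\|_\infty\le1$, then $(1-f(z)\overline{f(w)})K^t(z,w)$ is a sum of positive kernels. So $\overline\Omega$ is a spectral set for the operator $M_t$ of multiplication by $z$ on $\cH$.

\begin{lem}
The operator $M_t$ belongs to $\cC_1$, and $Z(M_t)=E$.
\end{lem}

\begin{proof}
For the first assertion, it suffices to show that $h/(z-w)\in\cH$ whenever $h\in\cH$ vanishes at $w\in\Omega$. For then the injective operator $M_t-w$ has range $K^t(\cdot,w)^\perp$. Division by $z-w$ is bounded on $\{f\in H^2(\Omega):f(w)=0\}$. So we need only represent $h$ with $f_j(w)=0$ for all $j$.

For each $j\ge1$ with $\zeta_j\ne w$, put $b_j=f_j(w)/(w-\zeta_j)^2$. Subtract $b_j(z-\zeta_j)^2$ from $f_j$, and add $2^{-j}b_j$ to $f_0$. Since $E$ is discrete, $|b_j|\le C_w\|f_j\|$ with $C_w$ independent of $j$. So we obtain another representation of $h$, in which these $f_j$ vanish at $w$. If $w\notin E$, then $h(w)=0$ forces $f_0(w)=0$, and we are done. If $w=\zeta_i$, then $h(w)=0$ forces $f_i(w)=0$. In this case we add $2^if_0(w)(z-\zeta_i)^2$ to $f_i$ and subtract $f_0(w)$ from $f_0$.

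We turn to the extremal set. Every term of $K^t$ other than the $i$th is divisible by $(z-\zeta_i)^2(\bar w-\bar\zeta_i)^2$, while $\varphi_i(\zeta_i)\ne0$. Hence $K^t$ and $K_i$ have the same curvature at $\zeta_i$, and $\zeta_i\in Z(M_t)$.

Off $E$, let $p_j=|\varphi_j(w)|^2K_j(w,w)/K^t(w,w)$. These numbers are positive and sum to one. The Cauchy--Schwarz inequality and \eqref{CI} give
\[
\partial\bar\partial\log K^t(w,w)\ge\sum_jp_j\,\partial\bar\partial\log K_j(w,w)\ge c(w)^2+\frac{p_0\,t}{(t+|w|^2)^2}>c(w)^2 .\qedhere
\]
\end{proof}

It remains to see that the operators $M_t$ are pairwise inequivalent. If $E$ is empty, their curvatures are visibly different. Otherwise, suppose $M_t\cong M_{t'}$. Then $K^t(z,w)=f(z)K^{t'}(z,w)\overline{f(w)}$ for a holomorphic function $f$. Since $K^t(\cdot,\zeta_1)$ is nonzero and independent of $t$, the function $f$ is a unimodular constant. Hence $K^t=K^{t'}$ and $t=t'$. This completes the proof of Theorem \ref{B}. Corollary \ref{C} is an immediate consequence.

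\section{The special case of the annulus}

Let $\Omega=\{r_0<|z|<1\}$, so that $\omega_1(z)=\log|z|/\log r_0$. By Theorem \ref{B}, the extremal sets are exactly the discrete sets and the circles $|z|=r$, $r_0<r<1$. Suppose $M\in\cC_1$ is extremal at infinitely many points of a compact subset of $\Omega$. Then these points lie on one such circle. Moreover $M$ is the bilateral weighted shift with kernel
\[
K^{(\alpha)}(z,w)=\frac1{2\pi}\sum_{j\in\mathbb Z}\frac{(z\bar w)^j}{1+r_0^{2\alpha+2j+1}},\qquad\alpha=1-\frac{\log r}{\log r_0},
\]
which is the operator found in \cite[Section 4]{R}.

On the other hand, if $|\zeta|=r$ and $t>0$, the kernel
\[
\big(1+t(z-\zeta)^2(\bar w-\bar\zeta)^2\big)K^{(\alpha)}(z,w)
\]
defines an operator similar to this shift and extremal only at $\zeta$. By Theorem \ref{A}, it is not subnormal. So the conditions in that theorem do not follow even from similarity to the extremal bundle shift.

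\end{document}
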